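\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}

\title[Zero multiplicity in division algebras]{Division algebras attached to algebraic curves and the zero multiplicity of noncommutative linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schmidt, a finite zero set of a linear recurrence over a field of characteristic zero has size bounded in terms of the order of the recurrence. We show that this uniformity fails for finite-dimensional division algebras in every order $d\ge3$, even for algebras of finite dimension over $\Q$. If the centre may be any finitely generated field, we can prescribe the zero set exactly within a large family of sets, and we obtain at least $c_d(\log N)^{d-2}$ zeros in algebras of degree at most $N$. The algebras come from Galois invariant line bundles on complete intersection curves. The main point is to show that they have no zero divisors. We do this by a $q$-adic index computation in the arithmetic case and by intersection theory on the square of the curve in the generic case.
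\end{abstract}

\maketitle

\section{Introduction}

A sequence $(u_n)_{n\in\Z}$ in a division ring $D$ is a \emph{linear recurrence of order at most $d$} if
\begin{equation}\label{rec}
u_{n}=a_1u_{n-1}+\dots+a_ku_{n-k}\qquad(n\in\Z)
\end{equation}
for some $k\le d$ and $a_1,\dots,a_k\in D$ with $a_k\neq0$. Its \emph{zero set} is $Z(u)=\{n\in\Z\colon u_n=0\}$. If $D$ is a field of characteristic zero, the theorem of Skolem, Mahler and Lech \cite{Lech} says that $Z(u)$ consists of finitely many integers and finitely many arithmetic progressions.

A much deeper fact is that this finiteness is uniform. Beukers \cite{Beukers} proved that a nondegenerate rational recurrence of order three has at most $6$ zeros, and Beukers and Schlickewei \cite{BS} obtained the bound $61$ for complex sequences. The case of simple characteristic roots and arbitrary order is treated in \cite{ESS}. The general zero multiplicity problem was solved by Schmidt \cite{Schmidt1,Schmidt2}: the total number of integers and progressions which make up $Z(u)$ is at most $\exp\exp\exp(20d)$. Amoroso and Viada \cite{AV} later removed one exponential. These last bounds depend neither on the coefficients nor on the field.

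We ask whether commutativity is needed for such a statement.

\begin{problem}
Let $D$ be a division algebra of characteristic zero and of finite dimension over its centre. Let $u$ be a linear recurrence of order at most $d$ in $D$ whose zero set is finite. Is $|Z(u)|$ bounded by a function of $d$ alone?
\end{problem}

The classical results are of arithmetic nature, so one may hope for more when the algebra is itself an arithmetic object. Over fields the distinction does not matter, because one can specialize to a number field. A division algebra, however, may acquire zero divisors under specialization. Hence the following is a separate question.

\begin{problem}
Is there such a bound at least for division algebras of finite dimension over $\Q$?
\end{problem}

A bound which also involves the algebra is easy to get. If $D$ has degree $N$, that is, dimension $N^2$ over its centre, we can regard $u_n$ as an $N\times N$ matrix over a field. A linear combination of its entries with indeterminate coefficients is a scalar recurrence of order at most $dN$ with the same zero set, and Schmidt's theorem applies to it. Other noncommutative finiteness results are those of Huang \cite{Huang} on unit equations in the quaternions, and those of the recent preprint \cite{NSML} on the Skolem--Mahler--Lech property for coefficients in a finite-dimensional algebra. We know of no earlier work which decides whether the dependence on $N$ is necessary.

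We will show that both problems have a negative answer for every $d\ge3$. For $d\le2$ the answer is positive and elementary. All our sequences have the form
\begin{equation}\label{u}
u_n=\sum_{i=0}^{d-1}(-1)^i\binom{d-1}{i}(x+iy)^n,\qquad x,y\in D.
\end{equation}
For $d=3$, the equation $u_n=0$ says that the $n$-th powers of the arithmetic progression $x$, $x+y$, $x+2y$ are again in arithmetic progression. We find division algebras over number fields in which this holds for only finitely many $n$, and among them for any prescribed number of the exponents
$$1,\quad 3,\quad 3\cdot5,\quad 3\cdot5\cdot7,\quad\dots$$
(Theorem \ref{arithmetic}). Over finitely generated fields we can determine the zero set completely (Theorem \ref{exact}). For instance, it can be $\{0,1,3,9,\dots,3^{\ell-1}\}$ in an algebra of degree $3^\ell$. For general $d$ we get at least $c_d(\log N)^{d-2}$ zeros. These sets are truncations of the sets produced in characteristic $p$ by the Frobenius map, which were noticed by Lech \cite{Lech} and described in general by Derksen \cite{Derksen}. We do not determine the true rate of growth in $N$, and we do not know whether the centre can be taken to be $\Q$ itself.

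Each zero imposes one more equation on the two unknowns $x$ and $y$, so the system to be solved is heavily overdetermined. Our way around this is to encode all the equations in one commutative object, a tower of coverings of the projective line. The functions on the top curve are then turned into commuting matrix polynomials of degree one. This linearization goes back to the theory of generalized Clifford algebras. Its description by vector bundles is due to Van den Bergh \cite{VdB}; see also Kulkarni \cite{Kulkarni}, and Krashen and Lieblich \cite{KL} for arbitrary finite morphisms.

The coefficients of the matrix polynomials lie in a central simple algebra, and it remains to make this a division algebra. Its Brauer class is the obstruction to descending a line bundle. For the universal family of curves this obstruction was studied by Mestrano and Ramanan \cite{MR}, and for curves over local fields by Roquette \cite{Roquette} and Lichtenbaum \cite{Lichtenbaum}. We use the local theorem for Problem 2. For the exact zero sets we prove a criterion which applies to our special families.

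The paper is organized in the following way. Section 2 attaches algebras to line bundles and gives two criteria for them to be division algebras. Section 3 recalls the linearization and connects it with the sequences \eqref{u}. In Section 4 we construct the curves and solve Problems 1 and 2. Section 5 contains examples, two of which show that our hypotheses cannot be dropped.

\section{Line bundles on curves and division algebras}

All fields have characteristic zero. A \emph{curve} is smooth, projective and geometrically connected. We refer to \cite{GS} for central simple algebras. The order of the Brauer class of such an algebra divides its index, and the index divides the degree. In particular, an algebra of degree $N$ whose class has order $N$ is a division algebra.

Let $C$ be a curve of genus $g$ over a field $K$. We write $\Pic_C$ for its Picard scheme, $\Pic^m_C$ for the component of degree $m$, and $J=\Pic_C^0$. Let $F$ be an extension of $K$ and let $\eta\in\Pic_C(F)$. There is a finite Galois extension $F'/F$, with group $\Gamma$, over which $\eta$ is represented by a line bundle $E$. For each $\sigma\in\Gamma$ the action of $\sigma$ on $C_{F'}$ lifts to a $\sigma$-semilinear automorphism $\varphi_\sigma$ of $E$, unique up to a scalar. Thus $\varphi_\sigma\varphi_\tau=a_{\sigma,\tau}\varphi_{\sigma\tau}$ for a cocycle $a$, whose class we call
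$$\alpha(\eta)\in H^2(\Gamma,F'^\times)\subseteq\Br(F).$$
The map $\alpha$ is additive and commutes with extension of $F$. It is part of the exact sequence \cite[Section 8.1, Proposition 4]{BLR}
\begin{equation}\label{sequence}
0\longrightarrow\Pic(C_F)\longrightarrow\Pic_C(F)\stackrel{\alpha}{\longrightarrow}\Br(F)\longrightarrow\Br(C_F).
\end{equation}

Suppose that $V=H^0(C_{F'},E)$ is nonzero. Conjugation by the $\varphi_\sigma$ is a semilinear action of $\Gamma$ on $\End_{F'}(V)$. By Galois descent,
\begin{equation}\label{D}
D(\eta)=\{T\in\End_{F'}(V)\colon T\varphi_\sigma=\varphi_\sigma T\text{ for all }\sigma\in\Gamma\}
\end{equation}
is a central simple $F$-algebra of degree $\dim V$. Up to sign, its class is $\alpha(\eta)$.

We now fix a nonconstant function $z\in K(C)$. Let $H$ be its divisor of poles, and put
$$N=\deg H,\qquad Y=\Pic_C^{\,g-1+N}.$$

\begin{definition}
A point $\eta\in Y(F)$ is \emph{admissible} if $H^0(C_{F'},E(-H))=0$.
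\end{definition}

The bundle $E(-H)$ has degree $g-1$. So for an admissible point the Riemann--Roch theorem gives $H^1(E(-H))=0$, hence $H^1(E)=0$ and $\dim V=N$. Thus $D(\eta)$ has degree $N$. The effective classes form a proper closed subset of $\Pic_C^{g-1}$. Therefore the admissible points are the points of a dense open subset $Y^\circ\subseteq Y$.

Our first criterion concerns the generic point of $Y$. We denote by $\Delta$ the diagonal of $C\times C$, the product being taken over $K$.

\begin{theorem}\label{generic}
Assume that
\begin{enumerate}
\item the canonical class of $C$ is the class of $2mH$ for an integer $m$;
\item the group $\Pic(C\times C)$ is generated by $H\times C$, $C\times H$ and $\Delta$.
\end{enumerate}
Let $F=K(Y)$ and let $\eta\in Y(F)$ be the generic point. Then $\eta$ is admissible and $D(\eta)$ is a division algebra of degree $N$.
\end{theorem}

Here is the idea of the proof. If $k\alpha(\eta)=0$, then the $k$-th power of the universal line bundle exists over $K$. Pulling it back by the difference map produces a line bundle on $C\times C$ whose degrees on the two factors differ by $2k$. The hypotheses only allow differences divisible by $2N$.

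\begin{proof}
The generic point lies in $Y^\circ$. It suffices to show that $k\alpha(\eta)=0$ implies $N\mid k$.

If $k\alpha(\eta)=0$, then by \eqref{sequence} the point $k\eta$ is represented by a line bundle on $C_F$. Since $C\times Y$ is smooth, this bundle extends to a line bundle $\mathcal N$ on $C\times Y$. Choose a point $o\in C(\overline K)$, and let $\mathcal P$ be the Poincar\'e bundle on $(C\times Y)_{\overline K}$ which is trivial on $\{o\}\times Y$. The bundles $\mathcal N$ and $\mathcal P^k$ agree on the generic fibre over $Y_{\overline K}$. A prime divisor which misses this fibre is pulled back from $Y_{\overline K}$. Hence
\begin{equation}\label{N}
\mathcal N_{\overline K}\cong\mathcal P^k\otimes\mathrm{pr}_Y^*\Lambda
\end{equation}
for a line bundle $\Lambda$ on $Y_{\overline K}$.

On $C\times C\times C$, with factors numbered $0,1,2$ and partial diagonals $\Delta_{ij}$, consider
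$$\mathcal F=\mathrm{pr}_0^*\cO((m+1)H)\otimes\cO(\Delta_{01}-\Delta_{02}).$$
By (1) we have $mN=g-1$. So $\mathcal F$ is a family of line bundles of degree $g-1+N$ on the factor $0$, and it defines a $K$-morphism
$$\delta\colon C\times C\to Y,\qquad\delta(p,p')=[(m+1)H+p-p'].$$
By \eqref{N}, the bundle $(1\times\delta)^*\mathcal N\otimes\mathcal F^{-k}$ is trivial on every geometric fibre of $\mathrm{pr}_{12}$. By the seesaw theorem it is the pullback of its direct image $\mathcal M$, which is a line bundle on $C\times C$ defined over $K$. Restriction to $\{o\}\times C\times C$ gives
\begin{equation}\label{M}
\mathcal M_{\overline K}\cong\delta^*\Lambda\otimes\cO\bigl(k\,(C\times\{o\})-k\,(\{o\}\times C)\bigr).
\end{equation}

Regard $Y_{\overline K}$ as an abelian variety with origin $[(m+1)H]$. Then $\delta(o,p)=-\delta(p,o)$, and multiplication by $-1$ acts trivially on the N\'eron--Severi group. So $\delta^*\Lambda$ has the same degree $\nu$ on $C\times\{o\}$ and on $\{o\}\times C$. It has degree $0$ on $\Delta$, where $\delta$ is constant. By \eqref{M}, the degrees of $\mathcal M$ on these three curves are $\nu-k$, $\nu+k$ and $0$.

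On the other hand, by (2) the class of $\mathcal M$ is $a(H\times C)+b(C\times H)+c\Delta$ for some integers $a,b,c$. As $\Delta^2=2-2g=-2mN$, we obtain
$$aN+c=\nu-k,\qquad bN+c=\nu+k,\qquad (a+b)N-2mNc=0.$$
The first two equations give $2k=(b-a)N$. The third shows that $a+b$, and hence $b-a$, is even. Thus $N$ divides $k$.
\end{proof}

For the second criterion we use the theorem of Roquette and Lichtenbaum \cite{Roquette}, \cite[Theorem 3]{Lichtenbaum}: \emph{for a curve $C$ over $\Q_q$, the order of the kernel of $\Br(\Q_q)\to\Br(C)$ equals the greatest common divisor of the degrees of the closed points of $C$.}

\begin{theorem}\label{local}
Let $K=\Q$. Assume that, for some prime $q$, every closed point of $C_{\Q_q}$ has degree divisible by $N$. Then there are a number field $F$ and an admissible point $\eta\in Y(F)$ such that $D(\eta)$ is a division algebra of degree $N$.
\end{theorem}

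\begin{proof}
Since $\deg H=N$, the greatest common divisor in question is $N$. As $\Br(\Q_q)=\Q/\Z$, the quoted theorem and \eqref{sequence} show that $\alpha(\Pic_C(\Q_q))$ is cyclic of order $N$. Choose $\xi\in\Pic_C(\Q_q)$ with $\alpha(\xi)$ of order $N$.

Adding a multiple of $H$ to $\xi$ does not change $\alpha(\xi)$. If the multiple is large, $D(\xi)$ has degree $\deg\xi+1-g$, and this number must then be divisible by $N$. So after adding another multiple of $H$ we may assume that $\xi\in Y(\Q_q)$.

The map $\alpha$ is constant on $U=\xi+N\cdot J(\Q_q)$. This set is open in the $q$-adic manifold $Y(\Q_q)$, because multiplication by $N$ on $J$ is \'etale. A proper closed subvariety of $Y$ has empty interior, so $U$ contains a point of $Y^\circ$. On a Zariski neighbourhood of that point choose an \'etale map to $\A^g$ defined over $\Q$. It is a local homeomorphism on $\Q_q$-points. Hence some $\eta\in U\cap Y^\circ(\Q_q)$ lies over a point of $\Q^g$, and is therefore defined over a number field $F\subset\Q_q$. The algebra $D(\eta)$ over $F$ has degree $N$, and its class still has order $N$ over $\Q_q$. So it is a division algebra.
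\end{proof}

\section{The linearization of functions on a curve}

We keep the notation of Section 2. Let $R$ be the ring of functions on $C$ which are regular outside $H$, and let $R_j=H^0(C,\cO(jH))\subset R$. Thus $z\in R_1$. Given an admissible point, we put $R'=R\otimes_KF'$ and $R'_j=R_j\otimes_KF'$. In the polynomial rings below, $z$ is a central variable.

The next proposition is the correspondence of \cite{VdB,KL}, in the case of line bundles. We include the short proof.

\begin{proposition}\label{linearization}
Let $\eta$ be admissible and $D=D(\eta)$. There is a homomorphism of $F'[z]$-algebras $\rho\colon R'\to\End_{F'}(V)[z]$ with the following properties.
\begin{itemize}
\item[(i)] If $f\in R_j$, then $\rho(f)$ lies in $D[z]$ and has degree at most $j$.
\item[(ii)] If $\Phi\in\End_{F'}(V)[z]$ has degree at most $j$ and commutes with $\rho(R)$, then $\Phi\in\rho(R_j')$.
\item[(iii)] For $i\in K$, the map $f\mapsto\rho(f)(i)$ induces an embedding of $R'/(z-i)$ into $\End_{F'}(V)$.
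\end{itemize}
\end{proposition}

\begin{proof}
The map $z\colon C_{F'}\to\PP^1$ is finite and flat of degree $N$. So $z_*E$ is a direct sum of $N$ line bundles. Its twist by $\cO(-1)$ is $z_*(E(-H))$, which has no cohomology. Hence all the summands are trivial, and $z_*E=V\otimes\cO_{\PP^1}$. It follows that $V$ generates $E$. It also follows that the invertible $R'$-module $M$ of sections of $E$ outside $H$ is $V[z]$, and that $H^0(E(jH))$ consists of the polynomials of degree at most $j$.

Let $\rho(f)$ be multiplication by $f$ on $M$. For $f\in R_j$ it maps $V$ into $H^0(E(jH))$, so it has degree at most $j$. The maps $\varphi_\sigma$ commute with multiplication by $z$ and by $f$, since these functions are defined over $K$. They therefore commute with each coefficient of $\rho(f)$. This proves (i).

A polynomial $\Phi$ as in (ii) is an $R'$-linear endomorphism of the invertible module $M$. So it is multiplication by some $f\in R'$. As $fV\subseteq H^0(E(jH))$ and $V$ generates $E$, we have $f\in R'_j$.

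Finally, $V=M/(z-i)M$ is an invertible, hence faithful, module over $R'/(z-i)$. This is (iii).
\end{proof}

From now on we fix $d\ge3$ and put
$$P(z)=z(z-1)\cdots(z-d+1).$$

\begin{lemma}\label{interpolation}
Let $x,y$ be elements of a division ring $D$ of characteristic zero, with $x+iy\ne0$ for $0\le i<d$. Then the sequence \eqref{u} is a linear recurrence of order at most $d$. Moreover, $u_n=0$ if and only if there is a polynomial $\Phi\in D[z]$ of degree at most $d-2$ with
$$\Phi(i)=(x+iy)^n\qquad(0\le i<d).$$
\end{lemma}

\begin{proof}
Put $\lambda_i=x+iy$. The $d+1$ vectors $(\lambda_0^k,\dots,\lambda_{d-1}^k)\in D^d$, $0\le k\le d$, are left linearly dependent. So there are $a_k\in D$, not all zero, with $\sum_ka_k\lambda_i^k=0$ for all $i$. Multiplying on the right by $(-1)^i\binom{d-1}{i}\lambda_i^n$ and summing over $i$ gives $\sum_ka_ku_{n+k}=0$. This takes the form \eqref{rec} after a shift and a normalization.

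There is a unique polynomial of degree at most $d-1$ with the values $\lambda_i^n$ at the points $i$. Its coefficient of $z^{d-1}$ is $(-1)^{d-1}u_n/(d-1)!$, which proves the second assertion.
\end{proof}

For a set $S$ of positive integers, let $A_r(S)$ be the set of sums of at most $r$ elements of $S$, with repetitions allowed. It contains the empty sum $0$. Suppose that $S=\{s_1,\dots,s_k\}$ and that all quotients $s_{j+1}/s_j$ are integers greater than $r$. Then such a sum determines its summands, by uniqueness of mixed radix expansions, and so
\begin{equation}\label{count}
|A_r(S)|=\binom{k+r}{r}.
\end{equation}

\begin{corollary}\label{zeros}
Let $\eta$ be admissible and let $D=D(\eta)$ be a division algebra. Let $w_1,\dots,w_k\in R_1$ and positive integers $b_1,\dots,b_{k-1}$ satisfy
$$w_j^{b_j}-w_{j+1}\in P(z)R\qquad(1\le j<k).$$
Put $s_j=b_1\cdots b_{j-1}$ and $S=\{s_1,\dots,s_k\}$, and write $\rho(w_1)=x+yz$. Then
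\begin{equation}\label{powers}
\rho(w_j)(i)=(x+iy)^{s_j}\qquad(1\le j\le k,\ 0\le i<d).
\end{equation}
If the elements $x+iy$ are nonzero, the sequence \eqref{u} vanishes on $A_{d-2}(S)$.
\end{corollary}

\begin{proof}
Applying $\rho$ and setting $z=i$ gives $\rho(w_{j+1})(i)=\rho(w_j)(i)^{b_j}$. This proves \eqref{powers}. For $n=s_{j_1}+\dots+s_{j_r}$ with $r\le d-2$, take $\Phi=\rho(w_{j_1}\cdots w_{j_r})$ in Lemma \ref{interpolation}.
\end{proof}

\section{The solution of Problems 1 and 2}

Given integers $b_j\ge d$, we put $P_j(z)=z^{b_j-d}P(z)$. This is a monic polynomial of degree $b_j$ with the same zeros as $P$. Our curves will satisfy equations
\begin{equation}\label{tower}
w_j^{b_j}=w_{j+1}+c_jP_j(z).
\end{equation}
The last term disappears at $z=0,\dots,d-1$, as Corollary \ref{zeros} requires. Since its degree is only $b_j$, it allows every $w_j$ to grow no faster than $z$.

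We use the following standard facts \cite[Exercises II.8.4 and III.5.5]{Hartshorne}. A smooth complete intersection of $\ell$ hypersurfaces of degrees $e_1,\dots,e_\ell$ in $\PP^{\ell+1}$ is geometrically connected and has degree $\prod e_j$. Its canonical bundle is $\cO(\sum e_j-\ell-2)$, and each section of $\cO(j)$ on it is the restriction of a form of degree $j$. The affine coordinates will be $z,w_1,\dots,w_\ell$. If the coordinate $z$ does not vanish at any point of the curve at infinity, then $H$ is the section by the hyperplane at infinity. In that case $R_j$ consists of the polynomials of degree at most $j$ in $z,w_1,\dots,w_\ell$.

The following theorem answers both problems.

\begin{theorem}\label{arithmetic}
Let $d\ge3$, and let $b_1,\dots,b_\ell\ge d$ be distinct primes. Put
$$N=b_1\cdots b_\ell,\qquad S=\{1,\ b_1,\ b_1b_2,\ \dots,\ N\}.$$
There are a central division algebra $D$ of degree $N$ over a number field, and elements $x,y\in D$, such that \eqref{u} is a linear recurrence of order at most $d$ whose zero set is finite and contains $A_{d-2}(S)$. In particular,
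$$\binom{\ell+d-1}{d-2}\le|Z(u)|<\infty .$$
\end{theorem}

\begin{proof}
\textbf{Step 1: The curve.} Choose a prime $q\equiv1\pmod N$ and a positive integer $a$ which is a primitive root modulo $q$. Set
$$w_{\ell+1}=a+q^{\ell+1}z.$$
For $c_1,\dots,c_\ell\in\Q^\times$, let $C\subset\PP^{\ell+1}_\Q$ be defined by the homogenizations of the equations \eqref{tower}, $1\le j\le\ell$. On the hyperplane at infinity they read $w_j^{b_j}=c_jz^{b_j}$. So $z\ne0$ there, and $C$ is a complete intersection of dimension one and degree $N$.

At infinity, and at the points with $z\in\{0,\dots,d-1\}$, all $w_j$ are nonzero. At these points the Jacobian matrix with respect to $w_1,\dots,w_\ell$ is triangular and invertible, so $C$ is smooth. The rest of $C$ is the fibre over $(c_1,\dots,c_\ell)$ of the morphism
$$\{P(z)\ne0\}\subset\A^{\ell+1}\longrightarrow\A^\ell,\qquad(z,w)\longmapsto\Bigl(\frac{w_j^{b_j}-w_{j+1}}{P_j(z)}\Bigr)_{j\le\ell}.$$
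By generic smoothness, $C$ is smooth for all $(c_j)$ in a nonempty Zariski open set. Let $v$ be the $q$-adic valuation, with $v(q)=1$. The rational tuples with prescribed valuations are Zariski dense. We can therefore fix the $c_j$ so that $C$ is smooth and
$$v(c_j)=b_jr_j,\qquad\text{where }r_j=j+1/b_j.$$
Note that $0<r_1<\dots<r_\ell<\ell+1$.

\medskip

\textbf{Step 2: Its closed points over $\Q_q$.} We claim that their degrees are divisible by each prime $b_j$, and hence by $N$. Otherwise $C$ has a point over a finite extension $L/\Q_q$ of degree prime to $b_j$. Both the ramification index and the residue degree $f$ of $L$ are then prime to $b_j$. In particular,
\begin{equation}\label{value}
r_j\notin v(L^\times).
\end{equation}
At a point at infinity we would have $v(w_j/z)=r_j$. So the point is affine. Put $t=-v(z)$, with $t=-\infty$ if $z=0$. For every $i\le\ell$,
$$v(c_iP_i(z))>0\ \text{ if }t\le0,\qquad v(c_iP_i(z))=b_i(r_i-t)\ \text{ if }t>0.$$
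By \eqref{value} we have $t\neq r_j$.

Suppose that $t<r_j$. Then $w_{\ell+1}$ is a unit with residue $a$, and $v(c_iP_i(z))>0$ for all $i\ge j$. By descending induction, $w_\ell,\dots,w_j$ are units whose residues satisfy $\overline w_i^{\,b_i}=\overline w_{i+1}$. Thus $a$ is a $b_j$-th power in the residue field $\mathbb F_{q^f}$. Taking norms, we see that $a^f$ is a $b_j$-th power in $\mathbb F_q$. This is impossible, because $a$ is a primitive root, $b_j\mid q-1$ and $b_j\nmid f$.

Suppose that $t>r_j$, and put $\theta=r_j-t<0$. We have
$$v(w_{\ell+1})\ge\min(0,\ell+1-t)\ge\theta.$$
If $j<i\le\ell$ and $v(w_{i+1})\ge\theta$, then \eqref{tower} gives
$$b_iv(w_i)\ge\min\bigl(\theta,\,b_i(r_i-t)\bigr)\ge b_i\theta.$$
Hence $v(w_{j+1})\ge\theta>b_j\theta=v(c_jP_j(z))$. Now \eqref{tower} gives $v(w_j)=\theta$, that is, $v(w_j/z)=r_j$. This contradicts \eqref{value} and proves the claim.

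\medskip

\textbf{Step 3: The recurrence.} Theorem \ref{local} provides an admissible point $\eta$ over a number field such that $D=D(\eta)$ is a division algebra of degree $N$. We apply Corollary \ref{zeros} to $w_1,\dots,w_{\ell+1}\in R_1$. The last of the equations \eqref{powers} is
\begin{equation}\label{top}
(x+iy)^N=a+q^{\ell+1}i\qquad(0\le i<d).
\end{equation}
So the elements $x+iy$ are nonzero. By Lemma \ref{interpolation} and Corollary \ref{zeros}, $u$ is a recurrence of order at most $d$ which vanishes on $A_{d-2}(S)$. The size of this set is given by \eqref{count}.

\medskip

\textbf{Step 4: Finiteness.} Fix $0\le k<N$, and choose a $\Q$-linear form $\psi$ on $D$ with $\psi(x^k)\ne0$. By \eqref{top},
$$\psi(u_{k+mN})=\sum_{i=0}^{d-1}(-1)^i\binom{d-1}{i}\psi\bigl((x+iy)^k\bigr)\,(a+q^{\ell+1}i)^m.$$
The bases are distinct positive numbers, and the coefficients are not all zero. So the sum is nonzero when $|m|$ is large. Each residue class modulo $N$ thus contains only finitely many zeros.
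\end{proof}

With generic coefficients, the $b_j$ need not be prime or distinct, and we can exclude all further zeros.

\begin{theorem}\label{exact}
Let $d\ge3$ and $\ell\ge2$. Let $S=\{s_1,\dots,s_\ell\}$, where $s_1=1$ and all $b_j=s_{j+1}/s_j$ are integers with $b_j\ge d$. There are a central division algebra $D$ of degree at most $d\,s_\ell$ over a finitely generated field of characteristic zero, and elements $x,y\in D$, such that \eqref{u} is a linear recurrence of order at most $d$ with
$$Z(u)=A_{d-2}(S).$$
\end{theorem}

\begin{proof}
\textbf{Step 1: The curve.} Choose $e\in\{d-1,d\}$ so that $b_1+\dots+b_{\ell-1}+e-\ell-2$ is even. Let $K_0=\Q(c_1,\dots,c_{\ell-1})$, where the $c_j$ are indeterminates. Let $G$ be the polynomial of degree $e$ in $z,w_1,\dots,w_\ell$ whose coefficients are further indeterminates, and let $K$ be the field which they generate over $K_0$. Define $C\subset\PP_K^{\ell+1}$ by the homogenizations of $G=0$ and of the equations \eqref{tower}, $1\le j<\ell$.

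At infinity, $z=0$ would force $w_1=\dots=w_{\ell-1}=0$ and then $w_\ell=0$. So $C$ is a complete intersection of dimension one and degree $N=e\,s_\ell$, and $z\ne0$ on its section $H$ at infinity. In the chart $z=1$, the equations of $H$ can be solved for $c_1,\dots,c_{\ell-1}$ and for the coefficient of $z^e$ in $G$. The coordinate ring of $H$ is therefore a localization of a polynomial ring over $\Q$. Being finite over $K$, it is a field. Thus $H$ is a single reduced closed point. Since $H$ is locally cut out by one equation, $C$ is regular, hence smooth, at $H$.

The equations \eqref{tower} express $w_2,\dots,w_\ell$ as polynomials in $z$ and $w_1$. So they define an affine plane $X=\A^2_{K_0}$, and $C^\circ=C\setminus H$ is the curve $G=0$ in $X_K$. It is smooth by generic smoothness, because the constant term of $G$ is an indeterminate. Hence $C$ is a curve, and by the choice of $e$ it satisfies hypothesis (1) of Theorem \ref{generic}.

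\medskip

\textbf{Step 2: The Picard group of $C\times C$.} Let $\mathcal G$ be the affine space over $K_0$ of polynomials of degree at most $e$ in $z,w_1,\dots,w_\ell$, and let
$$I=\{(p,p',G)\in X\times X\times\mathcal G\colon p\ne p',\ G(p)=G(p')=0\}.$$
The polynomials $1,z,w_1$ show that two distinct points of $X$ impose independent conditions on $G$. So $I$ is a vector bundle over an open subset of $\A^4_{K_0}$, and its divisor class group is trivial. The generic fibre of $I\to\mathcal G$ is $(C^\circ\times C^\circ)\setminus\Delta$. Every divisor on it extends to $I$, so its class group is trivial as well.

The complement of this set in $C\times C$ is the union of $H\times C$, $C\times H$ and $\Delta$. These are prime divisors, since $H$ is a reduced point and $C$ is geometrically integral. Hence they generate $\Pic(C\times C)$, and hypothesis (2) holds.

\medskip

\textbf{Step 3: The recurrence.} By Theorem \ref{generic}, the generic point $\eta$ of $Y$ gives a division algebra $D=D(\eta)$ of degree $N\le d\,s_\ell$ over $K(Y)$. Write $\rho(w_1)=x+yz$. For $0\le i<d$, the algebra $R/(z-i)$ has dimension $N>1$ and is generated by $w_1$. So $x+iy\ne0$ by Proposition \ref{linearization}(iii). Lemma \ref{interpolation} and Corollary \ref{zeros} show that $u$ is a recurrence of order at most $d$ with $A_{d-2}(S)\subseteq Z(u)$.

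\medskip

\textbf{Step 4: There are no other zeros.} Write $A_j=A_j(S)$ and $r=d-2$. Let $n\in\Z$ with $u_n=0$, and let $\Phi$ be the polynomial from Lemma \ref{interpolation}. The commutator of $\Phi$ and $\rho(w_j)$ has degree at most $d-1$. By \eqref{powers} it vanishes at $0,\dots,d-1$, so it is zero. Thus $\Phi$ commutes with $\rho(R)$. By Proposition \ref{linearization}(ii), $\Phi=\rho(f)$ for a polynomial $f$ over $F'$ of degree at most $r$ in $z,w_1,\dots,w_\ell$.

We now set $z=0$ and write $\lambda$ for $w_1$. Then $R/(z)=K[\lambda]/(h)$, where
$$h(\lambda)=G(0,\lambda^{s_1},\dots,\lambda^{s_\ell})=\sum_{m\in A_e}\gamma_m\lambda^m$$
has degree $N$. The $\gamma_m$ are sums of disjoint nonempty sets of coefficients of $G$, so they are algebraically independent over $\Q$. Since $x^n=\Phi(0)$, Proposition \ref{linearization}(iii) shows that $\lambda^n$ is congruent modulo $h$ to a linear combination of the $\lambda^m$ with $m\in A_r$.

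All elements of $A_r$ are smaller than $N$. So this combination is the remainder of $\lambda^n$ modulo $h$, and its coefficients are polynomials in the $\gamma_m$, $\gamma_0^{-1}$ and $\gamma_N^{-1}$. The congruence therefore survives every specialization of the $\gamma_m$ with $\gamma_0\gamma_N\ne0$.

Let $k=|A_e|-1$, and let $\mu_1,\dots,\mu_k$ be indeterminates. We specialize $h$ to the determinant of the square matrix with rows
$$(\lambda^m)_{m\in A_e},\quad(\mu_1^m)_{m\in A_e},\quad\dots,\quad(\mu_k^m)_{m\in A_e}.$$
This polynomial in $\lambda$ vanishes at every $\mu_i$. Up to sign, its coefficients are generalized Vandermonde determinants in indeterminates, so they are nonzero. We obtain elements $\beta_m\in\Q(\mu_1,\dots,\mu_k)$ with
\begin{equation}\label{vandermonde}
\mu_i^n=\sum_{m\in A_r}\beta_m\mu_i^m\qquad(1\le i\le k).
\end{equation}
As $e\ge r+1$ and $\ell\ge2$, the numbers $rs_\ell+1$ and $(r+1)s_\ell$ are distinct elements of $A_e\setminus A_r$. Hence $k\ge|A_r|+1$. If $n\notin A_r$, the square matrix $(\mu_i^m)$ with $1\le i\le|A_r|+1$ and $m\in A_r\cup\{n\}$ is invertible, which contradicts \eqref{vandermonde}. So $n\in A_r$.
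\end{proof}

\begin{corollary}
Let $d\ge3$ and $N\ge d^2$. In some central division algebra of characteristic zero and of degree at most $N$, there is a linear recurrence of order at most $d$ with exactly
$$\binom{\lfloor\log_dN\rfloor+d-2}{d-2}$$
zeros.
\end{corollary}

\begin{proof}
Take $\ell=\lfloor\log_dN\rfloor$ and $s_j=d^{j-1}$ in Theorem \ref{exact}, and use \eqref{count}.
\end{proof}

\section{Examples}

We first spell out the two theorems for $d=3$, where
$$u_n=x^n-2(x+y)^n+(x+2y)^n,$$
and then look at the limits of the construction.

\begin{example}[Integer matrices]
The primes $3,5,7,11,13$ in Theorem \ref{arithmetic} give a finite zero set which contains
$$0,\quad1,\quad3,\quad15,\quad105,\quad1155,\quad15015.$$
Each further prime adds an element to this list. Through the regular representation of $D$ over $\Q$, the elements $x$ and $y$ become rational matrices. Multiplying both by a common denominator does not change the zero set. So $x$ and $y$ can be taken to be integer matrices, with the property that every nonzero element of the ring they generate has nonzero determinant.
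\end{example}

\begin{example}[Divisibility chains]
Let $1=s_1<\dots<s_\ell$ with $\ell\ge2$ and $s_j\mid s_{j+1}$. Then $\{0,s_1,\dots,s_\ell\}$ is the zero set of the above sequence, in some division algebra of characteristic zero, if and only if no quotient $s_{j+1}/s_j$ equals $2$.

Sufficiency is Theorem \ref{exact}. For necessity, suppose that $u_s=u_{2s}=0$. The first equation says that $(x+iy)^s=x'+iy'$ for $i=0,1,2$, with suitable $x'$ and $y'$. The second then reads $2y'^2=0$. So $y'=0$, and every multiple of $s$ is a zero.
\end{example}

\begin{example}[Order two]
For $d\le2$ a finite zero set has at most one element, over any division ring. This is clear for a recurrence of order one. For order two, the column vectors $v_n=(u_n,u_{n+1})^{T}$ satisfy $v_{n+1}=Tv_n$ with $T\in GL_2(D)$, and they are nonzero unless $u=0$. Suppose that $u_n=u_{n+k}=0$ with $k\geq1$. Then $v_n$ and $v_{n+k}$ span the same right line. This line is preserved by $T^k$, so $u$ vanishes on $n+k\Z$. Together with Theorem \ref{arithmetic}, this settles Problems 1 and 2 for every $d$.
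\end{example}

\begin{example}[Passing to the limit]
For $s_j=3^{j-1}$, the zero sets in Theorem \ref{exact} increase with $\ell$. In a nonprincipal ultraproduct of the corresponding algebras, the zero set is therefore $\{0\}\cup\{3^j\colon j\ge0\}$. It is infinite and contains no infinite progression. So, as a by-product, the finite-dimensionality hypothesis in \cite[Question 1]{NSML} cannot be removed, even for recurrences of order three.
\end{example}

\end{document}
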